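\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{A short proof of the bound on median eigenvalues\\ of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
Answering a question that comes from the study of HOMO-LUMO separation in chemistry, Mohar \cite{M15} proved that the median eigenvalues of a graph of maximum degree at most $3$ have absolute value at most $\sqrt2$. In this note we give a short, self-contained proof. We take the space of vectors supported on one side of a maximum cut and enlarge it by a single vector with two nonzero entries. In place of the analysis of short cycles and the computer calculations of the original proof, we invert one $2\times2$ matrix. The method also shows, with a better constant than in \cite{M15}, that linearly many eigenvalues around the median obey the same bound.
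\end{abstract}

\section{Introduction}

Fowler and Pisanski \cite{FP1,FP2} (see also \cite{JFP}) drew attention to the middle of the spectrum of a graph, which in the H\"uckel model determines the energies of the highest occupied and the lowest unoccupied orbital of a molecule. Let $G$ be a simple graph with $n\ge1$ vertices and adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Its \emph{median eigenvalues} are $\lambda_H$ and $\lambda_L$, where $H=\lfloor\frac{n+1}{2}\rfloor$ and $L=\lceil\frac{n+1}{2}\rceil$, and its \emph{HL-index} is
$$R(G)=\max\{|\lambda_H|,|\lambda_L|\}.$$
The graphs of chemical interest are \emph{subcubic}, meaning that all degrees are at most $3$. The supremum of $R(G)$ over these graphs is denoted by $R(3)$.

It is proved in \cite{M15} that $R(3)=\sqrt2$. That proof goes through the ways in which cycles of length $3$, $4$ and $5$ can sit in the graph, builds an auxiliary multigraph for each of them, and uses eigenvalues of several small graphs found by computer. Acharya, Jeter and Jiang \cite{AJJ}, extending the bipartite case \cite{M16}, showed by a much longer case analysis that $R(G)\le1$ for every connected subcubic graph other than the Heawood graph. Acharya, Jiang and Zhang \cite{AJZ} treat all maximum degrees by means of spectral moments and a specially chosen quartic polynomial. For subcubic graphs their argument gives $\lambda_H\le\sqrt2$, but it gives $\lambda_L\ge-\sqrt2$ only in the absence of triangles.

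In Section \ref{sect:main} we prove both bounds for all subcubic graphs (Theorem \ref{thm:main}), using only elementary facts about quadratic forms. The starting point is Mohar's: a maximum cut settles the matter unless its two sides have equal size, and then only one dimension is missing. In \cite{M15,AJJ} this dimension is gained by moving vertices and examining the induced subgraphs that arise. The new step is to add a \emph{signed combination} of two vertices instead. The sign can be chosen so that the edges between their neighborhoods only improve the estimate, and so cycles of length $4$ and $5$ need no attention. Section \ref{sect:large}, which is not needed for the main theorem, applies the same idea to large graphs.

\section{Graphs of maximum degree at most three}
\label{sect:main}

\begin{theorem}[Mohar \cite{M15}]
\label{thm:main}
Every subcubic graph satisfies $-\sqrt2\le\lambda_L\le\lambda_H\le\sqrt2$. Moreover, $R(3)=\sqrt2$.
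\end{theorem}

We begin by restating the problem. Let $G$ be a subcubic graph with adjacency matrix $M$. Fix a sign $\sigma\in\{1,-1\}$, and for $x\in\RR^{V(G)}$ put
$$
   q(x)=x^T(\sqrt2\,I-\sigma M)x=\sqrt2\sum_{v\in V(G)}x_v^2-2\sigma\sum_{uv\in E(G)}x_ux_v .
$$
A subspace is \emph{good} if $q\ge0$ on it. The form $q$ is negative definite on the span of the eigenvectors with $\sigma\lambda_i>\sqrt2$, so if there is a good subspace of dimension $m$, then
\begin{equation}
\label{eq:count}
   |\{i : \sigma\lambda_i>\sqrt2\}|\le n-m.
\end{equation}
Each of the lists $\lambda_1,\dots,\lambda_H$ and $\lambda_L,\dots,\lambda_n$ has at least $n/2$ terms. The two bounds of the theorem will therefore follow if we find, for each sign, a good subspace of dimension greater than $n/2$.

We write $e_v$ for the unit vector of a vertex $v$, $\RR^S$ for the span of $\{e_v : v\in S\}$, and $G(S)$ for the subgraph induced on $S$. Let $\{A,B\}$ be a \emph{maximum cut} of $G$, that is, a partition of $V(G)$ with as many edges between the parts as possible. An edge is \emph{inner} if its ends lie in the same part, and a vertex is \emph{matched} if it is an end of an inner edge. Part (a) of the first lemma is standard, and part (b) is the simplest of the ``cut enhancers'' of \cite{AJJ}.

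\begin{lemma}
\label{lem:cut}
{\rm (a)} The inner edges form a matching.

{\rm (b)} If $u\in A$ is matched and $b,b'\in B$ are distinct non-adjacent neighbors of $u$, then at most one of $b,b'$ is matched.
\end{lemma}

\begin{proof}
At most half of the edges leaving a vertex set $S$ are inner, since otherwise moving each vertex of $S$ to the opposite part would enlarge the cut. Taking $|S|=1$ gives (a). For (b), take $S=\{b,u,b'\}$. At most five edges leave $S$, and three of them would be inner if all three vertices were matched.
\end{proof}

For $z\in\RR^A$, define $c\in\RR^B$ by $c_b=(Mz)_b$ for $b\in B$. Give a vertex $b\in B$ the \emph{weight} $w_b=2$ if it is matched and $w_b=1$ otherwise, and put
\begin{equation}
\label{eq:p}
   p(z)=\frac1{\sqrt2}\sum_{b\in B}w_bc_b^2+2\sum_{bb'\in E(G(B))}\sigma c_bc_{b'} .
\end{equation}
We call $z$ \emph{admissible} if $z\ne0$ and $p(z)\le q(z)$. The next lemma is the usual Schur complement criterion.

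\begin{lemma}
\label{lem:square}
The space $\RR^B$ is good. If $z\in\RR^A$ is admissible, then $\RR^B+\RR z$ is good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}(a), the matrix $K$ of $q$ on $\RR^B$ is block diagonal, with blocks
$$
   (\sqrt2)\ \textrm{ and }\ \begin{pmatrix}\sqrt2&-\sigma\\-\sigma&\sqrt2\end{pmatrix},
   \quad\textrm{whose inverses are}\quad
   (1/\sqrt2)\ \textrm{ and }\ \begin{pmatrix}\sqrt2&\sigma\\\sigma&\sqrt2\end{pmatrix}.
$$
Thus $K$ is positive definite and $p(z)=c^TK^{-1}c$. For $y\in\RR^B$, completing the square gives
$$
   q(z+y)=q(z)-2\sigma c^Ty+y^TKy=q(z)-p(z)+q(y-\sigma K^{-1}c)\ge0 .
$$
Since $q$ is homogeneous, the lemma follows.
\end{proof}

We use three kinds of admissible vectors. The first is meant for bipartite graphs, where it amounts to testing a $2\times2$ principal submatrix of $M^2$, as in \cite{MT}.

\begin{lemma}
\label{lem:vectors}
Let $u,v$ be distinct vertices in $A$.

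{\rm (a)} If $u$ and $v$ have a common neighbor, and neither has a matched neighbor, then $z=e_u-e_v$ is admissible.

{\rm (b)} If $uv$ is an edge of a triangle and $\sigma=1$, then $z=e_u-e_v$ is admissible.

{\rm (c)} If $uv$ is an edge and neither $u$ nor $v$ lies in a triangle, then $z=e_u-\sigma e_v$ is admissible.
\end{lemma}

\begin{proof}
(a) The vertices $u,v$ are not adjacent, so $q(z)=2\sqrt2$. As $c$ vanishes at the common neighbor, it has at most four nonzero entries. They equal $\pm1$ and occur at unmatched vertices, so $p(z)\le4/\sqrt2=q(z)$.

In the other two cases $q(z)=2\sqrt2+2$.

(b) Here $c$ vanishes at the third vertex of the triangle, so its nonzero entries are at most one $1$ and at most one $-1$. Hence $p(z)\le4/\sqrt2<q(z)$.

(c) Let $P$ and $Q$ be the sets of neighbors in $B$ of $u$ and $v$, respectively. These are disjoint independent sets with at most two vertices each, and $c$ equals $1$ on $P$, $-\sigma$ on $Q$, and $0$ elsewhere. A nonzero term of the second sum in (\ref{eq:p}) comes from an edge between $P$ and $Q$, and it equals $-1$. By Lemma \ref{lem:cut}(b), each of $P,Q$ has total weight at most $3$. Hence $p(z)\le6/\sqrt2=3\sqrt2<q(z)$.
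\end{proof}

The definitions and lemmas apply equally with $A$ and $B$ interchanged. They leave out only triangles when $\sigma=-1$. We remove such a triangle together with its neighbors and use induction; a reduction of this kind is applied to short paths in \cite{CWZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $n$ that there is a good subspace of dimension greater than $n/2$. If all degrees are at most $1$, the whole space is good, so we assume that some vertex has two neighbors.

Suppose first that $\sigma=-1$ and that $G$ has a triangle, with vertex set $T$. For a vector $x$, let $s=\sum_{v\in T}x_v$. On $\RR^T$ we have $q(x)=(\sqrt2-1)x^Tx+s^2\ge s^2$, so $\RR^T$ is good. Let $N$ be the set of vertices outside $T$ with a neighbor in $T$; then $|N|\le3$. If $G-(T\cup N)$ has a vertex, then by induction it has a good subspace of dimension greater than $(n-6)/2$. No edge joins this graph to $T$, so adding $\RR^T$ gives the required subspace. Otherwise $n\le6$, and $\RR^T$ is large enough unless $n=6$. In that case the edges between $T$ and $N$ form a perfect matching, and every vector with a constant value $a$ on $N$ satisfies
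\begin{equation}
\label{eq:triangle}
   q(x)\ge s^2+2sa+3\sqrt2\,a^2\ge(s+a)^2+3a^2 .
\end{equation}
These vectors form a good subspace of dimension $4$.

Suppose now that $\sigma=1$ or that $G$ has no triangle, and take a maximum cut $\{A,B\}$. Since $\RR^A$ and $\RR^B$ are good, we may assume that $|A|=|B|=n/2$. By Lemma \ref{lem:square}, one admissible vector on either side is then enough, and Lemma \ref{lem:vectors} supplies it. If there is no inner edge, apply (a) to two vertices with a common neighbor. If there is a triangle, then $\sigma=1$ and one edge of the triangle is inner, so (b) applies. In the remaining case, apply (c) to any inner edge. This completes the induction.

Finally, the incidence matrix $X$ of the Fano plane satisfies $XX^T=2I+J$, where $J$ is the $7\times7$ all-ones matrix. Its incidence graph, the Heawood graph, is therefore a cubic graph with eigenvalues $\pm3$ (once each) and $\pm\sqrt2$ (six times each). Thus $R(3)=\sqrt2$.
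\end{proof}

\section{Linearly many eigenvalues are small}
\label{sect:large}

Mohar \cite{M15} showed that $|\lambda_i|\le\sqrt2$ whenever $|i-n/2|\le n/6140$, by making his local changes at many distant places at once. (See \cite{AJJ} for an analogue for connected graphs and the interval $[-1,1]$.) His packing argument works for admissible vectors as well. To replace the induction, we also borrow his device of modifying the graph before choosing the cut.

\begin{theorem}
\label{thm:linear}
Let $\delta=1/1528$. A subcubic graph of order $n$ has at most $(\frac12-\delta)n$ eigenvalues greater than $\sqrt2$, and at most $(\frac12-\delta)n$ eigenvalues smaller than $-\sqrt2$.
\end{theorem}

\begin{proof}
Fix $\sigma$ and a maximum cut $\{A,B\}$, and let $m$ be the largest dimension of a good subspace. By (\ref{eq:count}), it suffices to show that $2m-n\ge n/764$.

Suppose that we have $t$ admissible vectors whose supports are pairwise at distance at least $4$. Consider those in $\RR^A$. No two of their supports are adjacent or have neighbors in the same component of $G(B)$. On the span of these vectors and $\RR^B$, the form $q$ therefore splits into terms that are non-negative by Lemma \ref{lem:square}. The remaining vectors and $\RR^A$ span a second good subspace, and adding the two dimensions gives
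\begin{equation}
\label{eq:packing}
   2m\ge n+t .
\end{equation}

Let $T_1,\dots,T_k$ be a maximal family of triangles that are pairwise at distance at least $4$. We claim that $2m\ge n+k$. For $\sigma=1$, this follows from Lemma \ref{lem:vectors}(b) and (\ref{eq:packing}). For $\sigma=-1$, let $N_i$ be the set of vertices outside $T_i$ with a neighbor in $T_i$. The sets $T_i\cup N_i$ are pairwise disjoint and non-adjacent. Delete every $T_i$, delete $N_i$ if $|N_i|\le2$, and otherwise identify the vertices of $N_i$ to one vertex $v_i$, discarding loops. The resulting multigraph $G'$ has at least $n-5k$ vertices, and each $v_i$ has degree at most $6$. Let $B'$ be a largest part of a maximum cut of $G'$. Every vertex of $B'$ keeps at most half of its edges in $G'(B')$. So each component of $G'(B')$ is a star with center some $v_i$ and at most three leaves, or else contains no $v_i$ and has at most one edge.

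Turn a vector in $\RR^{B'}$ into a vector on $V(G)$ by copying its value at $v_i$ to the three vertices of $N_i$, putting $0$ on the deleted sets $N_i$, and choosing arbitrary values on the triangles $T_i$. This gives a subspace of dimension $|B'|+3k\ge(n+k)/2$. Suppose that $v_i\in B'$ has value $a$ and that its leaves have values $y_j$. By the estimate (\ref{eq:triangle}), the set $T_i\cup N_i$ and these leaves together contribute to $q$ at least
$$
   3a^2+\sum_j(\sqrt2\,y_j^2+2ay_j)\ge\sum_j(y_j+a)^2\ge0 .
$$
The other contributions come from isolated vertices, edges and triangles, and are also non-negative. So the subspace is good, and the claim is proved.

Next, let $r$ be a vertex at distance at least $4$ from every triangle. There is an admissible vector supported on at most two vertices, all within distance $3$ of $r$. Indeed, if a matched vertex lies within distance $2$ of $r$, we apply Lemma \ref{lem:vectors}(c) to its inner edge. If not, we apply Lemma \ref{lem:vectors}(a) to two neighbors of $r$, unless $r$ has degree at most $1$, in which case $e_r$ is admissible.

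Now choose a maximal family of admissible vectors whose supports have at most two vertices and are pairwise at distance at least $4$, and let $t$ be its size. Every vertex $r$ as above is within distance $6$ of one of the supports, so there are at most $2t(3\cdot2^6-2)=380t$ such vertices. Every other vertex is within distance $3+1+3=7$ of some $T_i$, which accounts for at most $3\cdot2^7k=384k$ vertices. Hence $n\le380t+384k\le764(2m-n)$.
\end{proof}

\section{Open problems}

We close with three questions.

\begin{enumerate}
\item[(1)]
What is the largest $\delta$ for which Theorem \ref{thm:linear} holds? The $5$-cycle has two eigenvalues below $-\sqrt2$, so $\delta$ cannot exceed $1/10$.
\item[(2)]
Can signed vectors shorten the proof of the bound $R(G)\le1$ in \cite{AJJ}? When $\sqrt2$ is replaced by $1$, the $2\times2$ blocks in Lemma \ref{lem:square} become singular, so $c$ must be orthogonal to their kernels.
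\item[(3)]
Does $\lambda_L\ge-\sqrt3$ hold for all graphs of maximum degree $4$? This is the first case left open in \cite{AJZ} of Mohar's conjecture \cite{M15} that $R(G)\le\sqrt{d-1}$ for graphs of maximum degree $d\ge3$.
\end{enumerate}

\end{document}
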